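\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\LM}{LM}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[Leading monomials and Kohn's algorithm]
{Leading monomials along arcs and effectivity of Kohn's algorithm in dimension $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of S.-Y.~Kim and D.~Zaitsev \cite{KZ18}: for a special domain in $\C^3$ of type at most $2T$, Kohn's algorithm can be made to terminate with at most $T(T-1)+4$ multipliers and a single radical, of root order at most $T^2(T-1)^3$. Their calculus of jet vanishing orders is replaced by the formula for the Jacobian determinant of two monomials, applied to leading terms along a Puiseux arc.

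In Section~\ref{sharp} we use the same formula to improve the two bounds to $2T+2$ and $4(T-1)^3$, and show by an example that linear growth of the number of multipliers is unavoidable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

J.J.~Kohn \cite{K79} showed that subelliptic estimates for the $\bar\partial$-Neumann problem can be obtained by an algebraic procedure, in which new multipliers are produced from old ones by taking determinants and radicals. If the full radical is taken at every step, the root orders are not bounded in terms of the type. This happens already for special domains in $\C^3$, as shown by G.~Heier \cite{He08} and by D.W.~Catlin and J.P.~D'Angelo \cite{CD10}.

Effective procedures were found by D'Angelo \cite{D95} and Catlin--D'Angelo \cite{CD10} for triangular systems, and by Y.-T.~Siu \cite{S10,S17} for special domains. W.G.~Foo \cite{F17} computed the constants in Siu's method in dimension $3$. For arbitrary dimension, see Kim and Zaitsev \cite{KZ21} and Siu \cite{S23}. These procedures extract roots at several stages. In dimension $3$, Kim and Zaitsev \cite{KZ18} proved the more precise result that one radical suffices, with small explicit bounds. The only proof of it known to us is the original one, and the purpose of this note is to give a simpler one.

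\subsection{Kohn's algorithm for special domains}
Let $\cO=\C\{z,w\}$, let $\fm$ be its maximal ideal, and let $\nu$ denote the vanishing order at $0$. A \emph{special domain} in $\C^3$ is given near $0$ by
\begin{equation}\label{om}
\operatorname{Re} z_3+\sum_{j=1}^m|F_j(z,w)|^2<0,\qquad F_1,\dots,F_m\in\fm ,
\end{equation}
where $(z,w)=(z_1,z_2)$. Following Siu, we call the $\C$-linear combinations of the $F_j$ \emph{pre-multipliers}. For a nonconstant holomorphic germ $\gamma\colon(\C,0)\to(\C^2,0)$ and $h\in\cO$, put
\[
\nu_\gamma(h):=\frac{\nu(h\circ\gamma)}{\nu(\gamma)}\ \ge\ \nu(h).
\]
The D'Angelo type \cite{D82} of \eqref{om} at $0$ is at most $2T$ precisely when
\begin{equation}\label{type}
\text{for every $\gamma$ there is $j$ with }\nu_\gamma(F_j)\le T .
\end{equation}
Here $T$ need not be an integer. We write Jacobian determinants as
\[
\{g,h\}:=g_zh_w-g_wh_z .
\]
Subelliptic multipliers are generated by two rules of Kohn \cite[Sections 4 and 7]{K79} (see also \cite[\S1.1]{KZ21}), in which $0<\eps\le 1/2$:
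\begin{enumerate}
\item[(P1)] if each of $g,h$ is a pre-multiplier or a multiplier of order $\ge\eps$, then $\{g,h\}$ is a multiplier of order $\ge\eps/2$;
\item[(P2)] if $h^s$, $s\ge1$, lies in an ideal generated by multipliers of order $\ge\eps$, then $h$ is a multiplier of order $\ge\eps/s$.
\end{enumerate}
A subelliptic estimate of order $\eps$ holds at $0$ when $1$ is a multiplier of order $\eps$.

\subsection{Main results}
As in \cite{KZ18}, we assume that $F_j\in\fm^2$ for all $j$, so that $T\ge2$. The remaining case is elementary, see Remark~\ref{linear}.

\begin{Thm}[{Kim--Zaitsev \cite[Theorem 1.1]{KZ18}}]\label{main}
Suppose that \eqref{om} has type $\le 2T$ at $0$. Then an explicit algorithm produces multipliers
\[
f_1,\dots,f_l,\qquad l\le T(T-1)+4,
\]
ending with $f_{l-2}=z$, $f_{l-1}=w$, $f_l=1$, such that:
\begin{enumerate}
\item for $j\ne l-2,l-1$, the germ $f_j$ is the Jacobian determinant of two linear combinations of $F_1,\dots,F_m,f_1,\dots,f_{j-1}$;
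\item $z^s$ and $w^s$ lie in $I:=(f_1,\dots,f_{l-3})$ for some $s\le T^2(T-1)^3$.
\end{enumerate}
\end{Thm}

A short additional argument, not needed for Theorem~\ref{main}, gives more.

\begin{Thm}\label{better}
In Theorem~\ref{main} one can take $l\le 2T+2$ and $s\le4(T-1)^3$.
\end{Thm}

\begin{Cor}
If \eqref{om} has type $\le 2T$ at $0$, then a subelliptic estimate holds at $0$ with order
\[
\eps\ge\frac1{2^{2T+3}(T-1)^3}.
\]
\end{Cor}

\begin{proof}
In the sequence constructed below, $f_j$ has order $\ge2^{-j-1}$ for $j\le l-3$ by (P1). Applying (P2) and then (P1), we see that $f_l=1$ has order $\ge 1/(2^{l-1}s)$.
\end{proof}

\subsection{Overview of the proof}
Along a branch $z=a(w)$ of a curve $\{f=0\}$, we expand all germs in $x=z-a(w)$ and $w$, and give $x$ the weight $T-1$ and $w$ the weight $1$. With these weights, the leading monomial of a generic pre-multiplier $\varphi$ is a pure power $w^\tau$ with $\tau\le T$. Hence the operator $\{\,\cdot\,,\varphi\}$ acts on leading monomials by
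\[
x^kw^b\longmapsto x^{k-1}w^{b+\tau-1},\qquad k\ge1 .
\]
It removes one factor $x$ and does not increase the weight. Applied once, this bounds the order of the first multiplier. Applied until no $x$ is left, it gives a multiplier of bounded order along the branch.

The proof in \cite{KZ18} follows instead the vanishing orders along the branch of the jets of every order. It identifies the derivative that realizes each of them, controls the error terms in the Leibniz rule under a gap condition between consecutive orders, and runs an induction that branches on whether this condition holds. The first multiplier requires a further extremal choice. Lemmas~\ref{rule} and~\ref{key} replace all of this. Remark~\ref{jets} explains how the jet invariants, in terms of which the construction is described in \cite{KZ18}, are related to our weight.

The three-step construction of the multipliers and the two estimates in Lemma~\ref{key} are due to Kim and Zaitsev. Our contribution is their proof. Lowering a degree by repeated Jacobian determinants with a fixed function goes back to \cite{D95,CD10,S10}, and the passage from orders along branches to a root order is as in \cite[Theorem 2.7]{D82}. The expansion along an arc is the one behind the Newton polygon relative to an arc of T.-C.~Kuo and A.~Parusi\'nski \cite{KP00}, and the hypothesis of Lemma~\ref{rule} corresponds to non-collinearity in their study of Jacobian determinants \cite{KP04}. No result of these papers is used in the proofs. Besides elementary algebra, we need only the Weierstrass preparation and division theorems and Puiseux's theorem that a monic polynomial over $\C\{w\}$ splits over $\C\{w^{1/n}\}$ for some $n$ (see \cite[\S8]{BK86}).

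\section{Vanishing orders, arcs and leading monomials}

\subsection{Arcs}
By an \emph{arc} we mean a series $a\in\C\{w^{1/n}\}$, for some $n\ge1$, with $\ord a\ge1$. Here $\ord$ is the least exponent of $w$, and $\ord0=\infty$. An arc defines the curve $\gamma(t)=(a(t^n),t^n)$ with $\nu(\gamma)=n$, and we write
\[
\nu_a(h):=\nu_\gamma(h)=\ord h(a(w),w).
\]
We recall the classical formula for the intersection number, with its proof.

\begin{Lem}\label{roots}
Let $0\ne f\in\fm$ and $d=\nu(f)$. After a linear change of coordinates, there are arcs $a_1,\dots,a_d$, not necessarily distinct, such that $f(a_i(w),w)\equiv0$ and
\[
\dim\cO/(f,g)=\sum_{i=1}^d\nu_{a_i}(g)\qquad\text{for all }g\in\cO .
\]
\end{Lem}

\begin{proof}
Choose coordinates in which $f(z,0)$ has order $d$. By the theorems of Weierstrass and Puiseux, $f$ is a unit times a Weierstrass polynomial $P=\prod_{i=1}^d(z-a_i(w))$. Comparing lowest total degrees gives $d=\sum_i\min(1,\ord a_i)$, so each $a_i$ is an arc. By Weierstrass division, $\cO/(f)=\C\{w\}[z]/(P)$ is a free $\C\{w\}$-module of rank $d$, and we may take $g$ to be a polynomial in $z$. Multiplication by $z$ has the eigenvalues $a_i$, so multiplication by $g$ has determinant $\prod_i g(a_i(w),w)$. By the Smith normal form, the order of this determinant is the dimension of the cokernel $\cO/(f,g)$.
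\end{proof}

Linear changes of coordinates are harmless below: they preserve $\nu$ and \eqref{type}, and multiply $\{\cdot,\cdot\}$ by a nonzero constant.

\subsection{Leading monomials along an arc}
Fix an arc $a$ and a real number $c\ge1$. For $0\ne h\in\cO$, expand
\[
\widetilde h(x,w):=h(a(w)+x,w)=\sum_{k,b}h_{k,b}\,x^kw^b,
\]
where $k$ and $nb$ run over the nonnegative integers. Note that $\nu_a(h)=\ord\widetilde h(0,w)$.

Give $x^kw^b$ the \emph{weight} $ck+b$. Order the monomials by weight, and those of equal weight by the exponent $k$. This total order is preserved by multiplication, and only finitely many monomials lie below a given weight. The smallest monomial occurring in $\widetilde h$ is the \emph{leading monomial} $\LM(h)$, and we denote its weight by $v(h)$.

The least total degree $k+b$ in $\widetilde h$ is $\nu(h)$. Indeed, if $H$ is the lowest homogeneous part of $h$ and $\alpha$ is the coefficient of $w$ in $a$, then the lowest part of $\widetilde h$ is $H(x+\alpha w,w)\neq0$. Since $k+b\le ck+b\le c(k+b)$, it follows that
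\begin{equation}\label{compare}
\nu(h)\le v(h)\le c\,\nu(h).
\end{equation}

\section{Control of leading monomials for Jacobian determinants}

\begin{Lem}\label{rule}
If $\LM(g)=x^kw^b$ and $\LM(h)=x^{k'}w^{b'}$ with $kb'\ne k'b$, then $\{g,h\}\ne0$ and
\[
\LM(\{g,h\})=x^{k+k'-1}w^{b+b'-1}.
\]
\end{Lem}

\begin{proof}
The substitution $z=a(w)+x$ has Jacobian determinant $1$, so the expansion of $\{g,h\}$ is $\widetilde g_x\widetilde h_w-\widetilde g_w\widetilde h_x$. A monomial of $\widetilde g$ and a monomial of $\widetilde h$ contribute to it a constant multiple of their product divided by $xw$. The two leading monomials have a strictly smaller product than any other pair, and their constant is $(kb'-k'b)g_{k,b}h_{k',b'}\ne0$.
\end{proof}

The next lemma contains both estimates needed for Theorem~\ref{main}.

\begin{Lem}\label{key}
Let $0\ne f\in\cO$ vanish on an arc $a$, and let $\varphi\in\fm^2$ satisfy $\nu_a(\varphi)\le T$. Put $d:=\nu(f)$ and $D:=\{\,\cdot\,,\varphi\}$. Then
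\[
\nu(Df)\le d(T-1),\qquad\text{and}\qquad \nu_a(D^kf)\le d(T-1)\ \text{ for some }1\le k\le d .
\]
\end{Lem}

\begin{proof}
Take $c:=T-1\ge1$ and put $\tau:=\nu_a(\varphi)$, so that $2\le\tau\le T$. A monomial of $\widetilde\varphi$ that contains $x$ has total degree at least $2$, hence weight at least $c+1\ge\tau$. Since ties are decided in favour of the lower power of $x$, we have $\LM(\varphi)=w^\tau$.

Let $\LM(f)=x^kw^b$. Then $k\ge1$ because $\widetilde f(0,w)\equiv0$. Also $ck+b\le cd$ by \eqref{compare}, so $k\le d$. Repeated use of Lemma~\ref{rule} gives
\[
\LM(D^jf)=x^{k-j}w^{b+j(\tau-1)},\qquad 0\le j\le k .
\]
As $\tau-1\le c$, all these monomials have weight at most $cd$. For $j=1$ we get $\nu(Df)\le cd$ from \eqref{compare}. For $j=k$ the monomial is a power of $w$, so $\nu_a(D^kf)\le cd$.
\end{proof}

\section{Selection algorithm and proof of Theorem~\ref{main}}

\begin{Pro}\label{select}
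Assume \eqref{type}, and let $0\ne f\in\fm$ and $d=\nu(f)$. For all $\lambda\in\C^m$ outside a union of $d$ proper linear subspaces, the operator $D=\{\,\cdot\,,\varphi\}$ with $\varphi=\sum_j\lambda_jF_j$ satisfies
\[
\nu(Df)\le d(T-1),\qquad \dim\cO/(f,Df,\dots,D^df)\le d^2(T-1).
\]
\end{Pro}

\begin{proof}
Take $a_1,\dots,a_d$ from Lemma~\ref{roots}. For each $i$, the condition $\nu_{a_i}(\varphi)>T$ defines a linear subspace of $\C^m$, which is proper by \eqref{type}. For $\lambda$ outside these subspaces, Lemma~\ref{key} applies to every $a_i$. It gives the first inequality. It also shows that each condition $\nu_{a_i}(g)>d(T-1)$ defines a proper subspace of the span of $Df,\dots,D^df$. For $g$ in this span and outside these $d$ subspaces, Lemma~\ref{roots} gives $\dim\cO/(f,g)\le d^2(T-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1; a multiplier of bounded vanishing order.}
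By \eqref{type}, some $F_i$ has $\nu(F_i)\le T$. Proposition~\ref{select} for $f=F_i$ gives a pre-multiplier $\psi$ such that $f_1:=\{F_i,\psi\}\in\fm^2$ satisfies
\begin{equation}\label{test1}
d:=\nu(f_1)\le T(T-1).
\end{equation}

\emph{Step 2; an ideal of bounded multiplicity.}
Proposition~\ref{select} for $f=f_1$ gives a pre-multiplier $\varphi$ such that, with $f_{j+1}:=\{f_j,\varphi\}$ for $1\le j\le d$, the ideal $I:=(f_1,\dots,f_{d+1})$ satisfies
\[
\dim\cO/I\le s:=\lfloor d^2(T-1)\rfloor\le T^2(T-1)^3 .
\]

\emph{Step 3; taking the radical.}
By Nakayama's lemma, the powers of the maximal ideal of $\cO/I$ decrease strictly until they vanish. Hence
\begin{equation}\label{test2}
\fm^s\subset I .
\end{equation}
Put $f_{d+2}:=z$, $f_{d+3}:=w$ and $f_{d+4}:=\{z,w\}=1$. Then $l=d+4\le T(T-1)+4$.

\emph{Selection rule.}
To choose $\psi$ and $\varphi$ explicitly, try $\lambda=(1,r,\dots,r^{m-1})$ for $r=0,1,2,\dots$ until \eqref{test1}, respectively \eqref{test2}, holds. A proper subspace of $\C^m$ contains at most $m-1$ of these vectors, so at most $(m-1)\nu(f)+1$ trials are needed, where $f=F_i$ or $f_1$. Both tests involve finitely many Taylor coefficients, since by Nakayama's lemma \eqref{test2} is equivalent to $\fm^s\subset I+\fm^{s+1}$.
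\end{proof}

\begin{Rem}\label{linear}
Suppose that, contrary to our standing assumption, $\nu(F_1)=1$. Then $D=\{\,\cdot\,,F_1\}$ is a nonvanishing vector field tangent to the smooth curve $\{F_1=0\}$. Some $F_j$ has order $\tau\le T$ on this curve, so $D^\tau F_j$ is a unit. The sequence $DF_j,\dots,D^\tau F_j,z,w,1$ has length $\tau+3\le T(T-1)+4$, and $I=\cO$, so no root is needed.
\end{Rem}

\begin{Rem}\label{jets}
The jet vanishing orders of \cite{KZ18} along an arc are $\nu^k_a(h)=\min_{|\beta|\le k}\nu_a(\partial^\beta h)$. They are related to the weight by
\[
v(h)=\min_{k\ge0}\big(ck+\nu_a^k(h)\big).
\]
Indeed, $\partial_z$ and $\partial_w$ act on expansions as $\partial_x$ and $\partial_w-a'\partial_x$, and so lower weights by at most $c$. Since $\nu_a\ge v$, we get $\nu^k_a(h)\ge v(h)-ck$. If $\LM(h)=x^kw^b$, equality is attained by $\partial_z^kh$. Thus the proof needs only this one minimum, rather than the individual jet orders.
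\end{Rem}

\section{Sharper bounds and examples}\label{sharp}

\subsection{Proof of Theorem~\ref{better}}
We improve Step~1 by letting the weight $c$ vary. Other bounds for the order of the first multiplier can be found in \cite[(III.5)]{S10} and \cite{N12}, and we make no claim of priority for the following inequality itself.

\begin{Pro}\label{first}
If \eqref{type} holds, then $\nu(\{F_i,F_j\})\le 2T-2$ for some $i,j$.
\end{Pro}

\begin{proof}
Let $F$ have the least vanishing order among $F_1,\dots,F_m$. Using Lemma~\ref{roots}, choose an arc $a$ on which $F$ vanishes, and then $G=F_j$ with $\nu_a(G)\le T$. Write $v_c$ for $v$ to show the dependence on $c\ge1$. For $h\neq0$, the function $c\mapsto v_c(h)$ is locally a minimum of finitely many functions $ck+b$. It is therefore continuous and piecewise linear, and its right derivative is the exponent of $x$ in $\LM(h)$.

We have $v_1(F)\le v_1(G)$ by \eqref{compare}, whereas $v_c(F)\ge c$ and $v_c(G)\le T$ for all $c$. Hence there is a largest $c\ge1$ with $v_c(F)\le v_c(G)$. At this $c$, both weights equal some $e$ with $0<e\le T$, and $v_c(F)$ has the strictly larger right derivative. Thus
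\[
\LM(F)=x^kw^{e-ck},\qquad \LM(G)=x^{k'}w^{e-ck'},\qquad k>k' .
\]
Since $k(e-ck')-k'(e-ck)=(k-k')e\ne0$, Lemma~\ref{rule} and \eqref{compare} give
\[
\nu(\{F,G\})\le v_c(\{F,G\})=2e-c-1\le2T-2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{better}]
In Step~1, take for $f_1$ a determinant $\{F_i,F_j\}$ of least order, so that $d\le2T-2$. Steps 2 and 3 then give $l=d+4\le2T+2$ and $s\le d^2(T-1)\le4(T-1)^3$.
\end{proof}

\begin{Exa}
Let $F_1=z^T$ and $F_2=w^T$ for an integer $T\ge2$. The type is $2T$, and equality holds in Proposition~\ref{first}. Consider any sequence as in Theorem~\ref{main}. For $j\le\min(T,l-3)$, the germ $f_j$ is divisible by $z^{T-j}$. Indeed, it is a linear combination of determinants $\{p,q\}$ with $p\in\{F_1,f_1,\dots,f_{j-1}\}$, and by induction each such $p$ is divisible by $z^{T-j+1}$. As $w^s\in I$, we must have $l\ge T+3$. So the linear growth of $l$ in Theorem~\ref{better} cannot be improved.
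\end{Exa}

\subsection{Perturbations and the Catlin--D'Angelo example}
The stability under perturbations observed in \cite{KZ18} can be read off from \eqref{test2}. Change the $F_j$ by elements of $\fm^{s+1}$ and keep the coefficients of $\psi$ and $\varphi$. Since $\{\fm^p,\fm^2\}\subset\fm^p$ for all $p\ge1$, the generators of $I$ change by elements of $\fm^{s+1}$. By Nakayama's lemma, \eqref{test2} persists.

\begin{Exa}
For $F_1=z^2$, $F_2=w^3$, $\psi=F_2$ and $\varphi=F_1+F_2$, we find
\[
f_1=6zw^2,\qquad f_2=6(3w^4-4z^2w),\qquad f_3=48(z^3-6zw^3).
\]
The ideal $(f_1,f_2,f_3)$ contains $zw^2$, $z^3$ and $w^5$, hence $\fm^5$. So the root order $5$ suffices for every perturbation by terms in $\fm^6$. This includes the Catlin--D'Angelo example $F_1=z^2$, $F_2=w^3+z^Kw$ with $K\ge5$, for which taking full radicals requires a root order of at least $K$ \cite[Proposition 4.4]{CD10}.
\end{Exa}

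\end{document}
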